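\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\hh}{\mathrm{h}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\begin{document}

\title[]{A conjecture of Erd\H{o}s, omitted terms and congruences between elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that there is an absolute constant $c>0$ with the following property. If $k$ is large, $\gcd(n,d)=1$, and any $ck$ or fewer factors are deleted from
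$$
n(n+d)\cdots(n+(k-1)d),
$$
then what remains can be a nonzero perfect power, to any exponent, only if it has no prime factor exceeding $k$. This was previously known for $O(k/\log k)$ deletions. The proof combines Frey--Hellegouarch curves with a gap principle on quotients of Fermat curves, an inverse sieve, and Sturm's bound.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Erd\H{o}s and Selfridge \cite{ES} from 1975, no product of two or more consecutive positive integers is a perfect power. The conjecture of our title extends this to long arithmetic progressions. It asserts that
\begin{equation}\label{full}
n(n+d)\cdots(n+(k-1)d)=y^\ell,\qquad \gcd(n,d)=1,\quad \ell\ge2,
\end{equation}
is insoluble in positive integers once $k$ exceeds an absolute constant.

For large $k$, Bennett and Siksek \cite{BS} proved that a prime exponent in \eqref{full} satisfies $\ell\le\exp(10^k)$. Pratt \cite{Pr} dealt with the exponents $\ell\le(\log\log k)^{1/5}$, and Xu \cite{Xu} has now proved the conjecture. Pratt and Xu both work with the more general equation
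\begin{equation}\label{main}
\prod_{i\in S}(n+id)=by^\ell\ne0,\qquad S\subseteq\{0,1,\dots,k-1\},
\end{equation}
in integers with $d\ge1$, $\gcd(n,d)=1$ and $\ell\ge2$. We write $P(b)$ for the greatest prime factor of $b$, with $P(\pm1)=1$, and put
$$
m=k-\#S,\qquad M=\max_{0\le i<k}|n+id|.
$$

\begin{thm}[Xu, 2026]\label{thm:Xu}
Let $A>0$ and let $k$ be large in terms of $A$. If \eqref{main} holds with $P(b)\le k$ and $m\le Ak/\log k$, then $P(y)\le k$ and $M\ll_A k$.
\end{thm}

The problem of omitted terms goes back to Erd\H{o}s \cite{Er}, who studied the case $d=1$. In that case, Shorey \cite{Sh} was able to omit a positive proportion of the terms when $\ell\ge3$. For squares, Balasubramanian and Shorey \cite{BaSh} omit about $k\log\log k/\log k$ of them.

In this paper, we omit a positive proportion of the terms, for all $d$ and all exponents at once.

\begin{thm}\label{thm:main}
There are effectively computable absolute constants $c>0$ and $k_0$ with the following property. If $k\ge k_0$ and \eqref{main} holds with $b=\pm1$ and $m\le ck$, then
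$$
P(y)\le k\qquad\text{and}\qquad M\ll k^{k/(k-m)}.
$$
\end{thm}

As far as we know, this is new even for $d=1$ and $\ell=2$. It implies that if $\#S\ge(1-c)k$, then every rational point on each of the curves $Y^\ell=\prod_{i\in S}(X+i)$ has an $X$-coordinate whose numerator and denominator are $O(k^{k/\#S})$.

The exponent $k/(k-m)$ is correct to first order in $m/k$. Indeed, let $1<u<2$. By Dickman's theorem and averaging, some block of $k$ consecutive integers of size about $k^u$ has at most $(\log u+o(1))k$ members with a prime factor exceeding $k$. Delete these. By linear algebra over $\F_2$, at most $\pi(k)$ further deletions leave a square.

We deduce Theorem \ref{thm:main} from a statement that also enlarges the range for $b$.

\begin{thm}\label{thm:general}
Let $\varepsilon>0$. There are effectively computable positive constants $c$ and $k_0$, depending only on $\varepsilon$, with the following property. Suppose that \eqref{main} holds with
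$$
k\ge k_0,\qquad m\le ck,\qquad P(b)\le ck\log k,
$$
and that at least one of the following conditions is satisfied:
\begin{enumerate}
\item[(i)] $\min\{m,\,P(b),\,\ell\}\le k^{1-\varepsilon}$;
\item[(ii)] $P(b)\le k$ and $m\le k\log\log k/(3\log k)$.
\end{enumerate}
Then $P(y)\le k$ and $M\le k^{1+\varepsilon}$. If $P(b)\le k$, then moreover $M\ll k^{k/(k-m)}$.
\end{thm}

Case (ii) contains Theorem \ref{thm:Xu}. Case (i) with $m=0$ shows that if the terms are nonzero and $M>k^{1+\varepsilon}$, then for every $\ell\ge2$ some prime larger than $ck\log k$ divides the full product to a multiplicity not divisible by $\ell$. Theorem \ref{thm:Xu} gives only a prime larger than $k$. Section \ref{sec:end} explains where our results fall short of what should be true.

The argument owes much to its predecessors. We use the Frey--Hellegouarch curves of \cite{BS}. Placing many rational points on a single curve is Pratt's idea \cite{Pr}. From Xu \cite{Xu} we take the use of an inverse sieve to find a rational number of small height congruent to $n/d$ modulo many primes, and the use of triples in harmonic progression.

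In \cite{Xu} the auxiliary curves and levels are bounded in terms of $A$. Ours grow like powers of $k$. More seriously, once $m\asymp k$ the omitted terms may meet every harmonic triple, so that the final contradiction of \cite{Xu} is no longer available. Instead we show that the Frey--Hellegouarch curves are congruent modulo $\ell$ to those of a second, much smaller, progression, and we use this to control the multiplicity of one prime in the product. The main tools are:
\begin{itemize}
\item modularity, level lowering, and theorems of Mazur, Darmon--Merel and Lemos;
\item the explicit uniform Mordell bound of Yu, Yuan and Zhou;
\item a version of Mumford's gap principle, proved here uniformly in $\ell$;
\item Sturm's bound, and Rankin--Selberg $L$-functions of symmetric powers;
\item the theorems of Szemer\'edi and Kelley--Meka on arithmetic progressions.
\end{itemize}

The paper is arranged as follows. Section \ref{sec:res} collects what we need about elliptic curves. In Section \ref{sec:gen} we find many short progressions in $S$ whose terms share most of their smooth part. In Section \ref{sec:exp} we use them to show that $\ell$ is nearly as large as $k$. Section \ref{sec:Frey} constructs the second progression, and Sections \ref{sec:closer} and \ref{sec:d} compare it with the first. The proofs are completed in Section \ref{sec:proof}.

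All constants are effectively computable, and implied constants are absolute unless a subscript says otherwise. The letters $p$ and $q$ denote primes, and $\hh$ is the logarithmic height on $\Q$.

\section{Residual Representations attached to Elliptic Curves}\label{sec:res}

In this section $\ell\ge7$ is prime. For elliptic curves $E$ and $F$ over $\Q$, we write $E\sim_\ell F$ if the Galois modules $E[\ell]$ and $F[\ell]$ are isomorphic. In that case \cite[Proposition 3]{KO},
\begin{equation}\label{KO}
a_q(E)\equiv a_q(F)\pmod\ell
\end{equation}
at every prime $q$ of good reduction for both curves, including $q=\ell$.

Let $S_w(N)$ be the space of cusp forms of weight $w$ on $\Gamma_0(N)$. Let $\mu(N)=N^{1+o(1)}$ be the index of this group. We call a form \emph{integral} if its coefficients are integers of a number field, and we use $\lambda$ for a prime of that field above $\ell$. \emph{Sturm's bound} \cite{St} says that if the first $w\mu(N)/12$ coefficients of an integral form in $S_w(N)$ vanish modulo $\lambda$, then they all do.

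We shall be concerned with the curves
$$
E(\alpha,\gamma)\;:\;Y^2=X(X-\alpha)(X+\gamma),\qquad\alpha,\gamma\in\Z,\quad\alpha\gamma(\alpha+\gamma)\ne0.
$$
Multiplying $\alpha$ and $\gamma$ by $\omega$ gives the quadratic twist by $\omega$, which we denote by a superscript $(\omega)$. Suppose that no odd prime divides both $\alpha$ and $\gamma$. Then the model is minimal and semistable at the odd primes, and the odd bad primes are those dividing $\alpha\gamma(\alpha+\gamma)$. The exponent of $2$ in the conductor is at most $8$.

For a positive integer $D$, put
$$
\phi_{E,D}(z)=\sum_{\gcd(j,D)=1}a_j(E)e^{2\pi ijz}.
$$
Suppose that $D$ is even and that $E$ is a twist of a curve as above by an integer whose prime factors divide $D$. By modularity \cite{Wi,BCDT}, $\phi_{E,D}$ lies in $S_2(2^8D^2N')$, where $N'$ is the product of the bad primes not dividing $D$.

\begin{lem}\label{lem:level}
Let $E=E(\alpha,\gamma)$, where no odd prime divides both $\alpha$ and $\gamma$. Let $K\ge2$, and suppose that $\ell\mid\ord_q(\alpha\gamma(\alpha+\gamma))$ for all $q>K$. Let $N$ be the product of the odd bad primes $q\le K$.
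\begin{enumerate}
\item[(i)] $E[\ell]$ is irreducible. For given $\ell$ and $Z$, the curves with $N\le Z$ fall into $O(Z^2)$ classes under $\sim_\ell$.
\item[(ii)] For each even $D$ there are an integral $f\in S_2(2^8D^2N/\gcd(N,D))$ and a prime $\lambda$ such that $a_j(f)\equiv a_j(\phi_{E,D})\pmod\lambda$ whenever $j$ is not divisible by a bad prime exceeding $K$.
\end{enumerate}
\end{lem}

\begin{proof}
The curve has full $2$-torsion, so $E[\ell]$ is irreducible by Mazur \cite{Ma}. By Ribet's theorem \cite{Ri}, in the form of \cite[Theorem 3]{BS}, it arises modulo some $\lambda$ from a newform $f$ of weight $2$ and level $N_0\mid2^8N$. Here $N_0$ is the conductor with those multiplicative primes removed at which $\ell$ divides the order of the minimal discriminant. There are $O(N_0)$ newforms of level $N_0$, which gives (i).

Let $q$ be odd. The local descriptions of the two representations (\cite[Theorem 3.1]{DDT}, and \cite[Theorems 2.5 and 2.6]{Ed} for $q=\ell$) show that $a_q(f)\equiv a_q(E)$ if $q$ is good or $q\mid N_0$, and that $a_q(f)\equiv(q+1)a_q(E)$ otherwise. For each $q$ of the latter kind with $q\le K$ and $q\nmid D$, replace $f(z)$ by $f(z)-qa_q(E)f(qz)$. This multiplies the level by $q$, and makes the Euler factor at $q$ congruent to that of $E$. Removing the Euler factors at the primes dividing $D$ now gives (ii).
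\end{proof}

For $a\in\Z$, let $\Lambda(q,a)\subseteq\F_q$ consist of $0$, $\pm1$, and those $U$ for which $E(U-1,U+1)$ has trace of Frobenius $\pm a$ over $\F_q$. Each $j$-invariant arises from at most six values of $U$. By Deuring's theorem, at most $q^{1/2+o(1)}$ isomorphism classes have a given trace (see \cite[Proposition 1.9]{Len}). Hence there is an absolute constant $q_0$, which we take to be large, such that
\begin{equation}\label{Deuring}
\#\Lambda(q,a)\le q^{0.51}\qquad(q>q_0).
\end{equation}

In \cite{BS}, a theorem of Kraus \cite{Kr} is used to replace a newform by an elliptic curve. It requires $\ell$ to be exponentially large in the level. We need such a statement when $\ell$ is only a power of the level.

\begin{prop}\label{prop:lift}
There is an absolute constant $C_1$ such that the following holds. Let $N\ge C_1$ and $\ell>N^{C_1}$. Let $E/\Q$ have good reduction at each prime $q\le N^4$ not dividing $N$. Suppose that $f\in S_2(N)$ is integral and that $a_j(f)\equiv a_j(\phi_{E,N})\pmod\lambda$ for $j\le N^4$. Then there is an elliptic curve $F/\Q$, of conductor dividing $N$, with $a_q(F)\equiv a_q(f)\pmod\lambda$ for all $q\nmid N$.
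\end{prop}

\begin{proof}
Write $\mu=\mu(N)$ and $\phi=\phi_{E,N}$. For $w\in\{10,12\}$, consider the forms
$$
\sum_\varphi a_\nu(\varphi)\varphi(tz),\qquad\nu\le\mu,\quad tN'\mid N,
$$
where $\varphi$ runs over the newforms of weight $w$ and level $N'$. They span $S_w(N)$, since a form is determined by its first $\mu$ coefficients. Their $j$-th coefficients are rational integers of size $(jN)^{O(1)}$. Choose a basis from among them.

We have $\dim S_{10}(N)+\dim S_{12}(N)=(5/3+o(1))\mu$. By Siegel's lemma there are $G_1\in S_{10}(N)$ and $G_2\in S_{12}(N)$, not both zero, with integer coefficients of size $(jN)^{O(1)}$, such that the first $\mu$ coefficients of $\phi G_1-G_2$ vanish. Necessarily $G_1\ne0$. By Sturm's bound, $fG_1\equiv G_2\pmod\lambda$. Thus the first $N^4$ coefficients of $\phi G_1-G_2$ are multiples of $\ell$ of size $N^{O(1)}$, and so they vanish. It follows that the meromorphic form $\Phi=G_2/G_1$, of weight $2$, has the same expansion as $\phi$ up to order $N^4-\mu$.

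Fix a prime $p\nmid N$ with $7\le p\le N$. The differential on $X_0(N)$ attached to $T_p\Phi-a_p(E)\Phi$ has $O(p\mu)$ poles, counted with multiplicity. Unless it is zero, it therefore has $O(p\mu)$ zeros. But the Euler product of $\phi$ shows that it vanishes to order $\gg N^4/p$ at infinity. Hence $T_p\Phi=a_p(E)\Phi$.

We claim that $\Phi$ is a cusp form. Each component of the $p$-isogeny graph of complex elliptic curves is an infinite tree or an infinite volcano \cite{Ko}. It thus has a depth function with two properties: every curve has a deeper neighbour, and a curve of positive depth has exactly one subgroup of order $p$ whose quotient is not deeper. Suppose that $\Phi$ has a pole in the upper half plane. There are finitely many poles on $X_0(N)$, so we may take one that is deepest in its component. Pass to a deeper neighbour, carrying along the level structure. At that point $\Phi$ is regular, while exactly one of the $p+1$ terms of $T_p\Phi$ has a pole. This is a contradiction.

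Next suppose that, among the forms $\Phi|\gamma$ with $\gamma\in\SL_2(\Z)$, the fastest growing one $\Phi|\gamma_0$ has size $e^{A\operatorname{Im}z}$ with $A>0$. We may take $\gamma_0\equiv1\pmod p$. Put $\delta=\operatorname{diag}(p,1)$. Then one term of $(T_p\Phi)|\delta^{-1}\gamma_0\delta$ has size $e^{pA\operatorname{Im}z}$, and the others are $O(e^{(A/p)\operatorname{Im}z})$. This too is a contradiction, so $\Phi$ is holomorphic at the cusps. The eigenvalues of $T_p$ on Eisenstein series have modulus at least $p-1>2\sqrt p$, and the claim follows.

For $j\le\mu$, the first $\mu$ coefficients of $T_j\Phi-a_j(\phi)\Phi$ vanish, so this form is zero. These $T_j$ span the Hecke algebra over $\Q$. Thus $\Phi$ is a normalized eigenform with eigenvalues in $\Z$, and Sturm's bound gives $\Phi\equiv f\pmod\lambda$. We take for $F$ an elliptic curve attached to the newform underlying $\Phi$.
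\end{proof}

The next result is a form of multiplicity one that tolerates exceptional primes. It rests on the classical positivity of the sum over zeros in the Hadamard formula.

\begin{prop}\label{prop:twist}
There is an absolute constant $c_1>0$ such that the following holds for large $k$. Let $F$ and $F'$ be elliptic curves over $\Q$ with conductors $N,N'\le k^{c_1}$, where $F'$ does not have complex multiplication. Suppose that $a_q(F')=\pm a_q(F)$ for all $q\le k$ outside a set on which $\sum(\log q)/q\le c_1\log k$. Then $F'$ is isogenous to a quadratic twist of $F$.
\end{prop}

\begin{proof}
Suppose not. For $j\in\{2,4\}$, let $\Pi_j$ and $\Pi_j'$ be the $j$-th symmetric power lifts of $F$ and $F'$, unitarily normalized. These are automorphic and tempered, and they are cuspidal in the absence of complex multiplication \cite{GJ,Kim,KS}. If $F$ has complex multiplication, then $\Pi_j$ is an isobaric sum of representations of $\GL_1$ and $\GL_2$. If it does not, then $F$ and $F'$ are not isogenous over $\overline\Q$, and $\Pi_j\not\cong\Pi_j'$ by Serre's open image theorem for pairs of curves \cite[\S6]{Se} and Faltings' isogeny theorem.

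In either case $L(s,\Pi_j\times\Pi_j')$ is entire and has conductor $(NN')^{O(1)}$. Its zeros lie in $\operatorname{Re}s\le1$, so the Hadamard factorization \cite[Theorem 5.6]{IK} gives
$$
-\frac{L'}{L}(s,\Pi_j\times\Pi_j')\le O(\log NN')\qquad(1<s\le2).
$$
Put $x_q=a_q(F)^2/q-1$ and $x_q'=a_q(F')^2/q-1$, and let
$$
w_q=x_qx_q'+(x_q^2-x_q-1)(x_q'^2-x_q'-1).
$$
Ramified primes and higher prime powers contribute $O(\log NN')$. Adding the two inequalities therefore gives
$$
\sum_{q\nmid NN'}w_q\frac{\log q}{q^s}\le O(c_1\log k).
$$
We always have $|w_q|\le34$. If $x_q=x_q'$, then $w_q\ge5/16$, this being the minimum of $x^2+(x^2-x-1)^2$. With $s=1+10/\log k$, the left side is thus at least
$$
\Big(\frac5{16}-35e^{-10}\Big)\frac{\log k}{10}-O(c_1\log k+1).
$$
This is a contradiction when $c_1$ is small.
\end{proof}

\section{Generating Enough Progressions}\label{sec:gen}

Write $t_i=n+id$. We begin with two elementary facts, valid for any primitive progression. If some $|t_i|\le M/2$, then $kd\ge M/2$. Hence
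\begin{equation}\label{spread}
\#\{0\le i<k:|t_i|\le\delta M\}\le4\delta k+1\qquad(0<\delta\le1/2).
\end{equation}

The second fact is due to Erd\H{o}s \cite{Er}. Let $K\ge k$, and let $S$ be a set of indices of nonzero terms. For each $q\le K$, delete from $S$ an index at which $\ord_q(t_i)$ is greatest. The remaining set $S_0$ has at least $\#S-\pi(K)$ elements, and
\begin{equation}\label{delete}
\#\{i\in S_0:q^e\mid t_i\}<k/q^e\qquad(q\le K,\ e\ge1).
\end{equation}

\begin{lem}\label{lem:smooth}
If $P(t_i)\le K$ for all $i\in S$, and $r=\#S-\pi(K)-1\ge k/2$, then $M\ll k^{k/r}$.
\end{lem}

\begin{proof}
By \eqref{spread}, \eqref{delete} and Mertens' theorem,
$$
r!\,(M/4k)^r\le\prod_{i\in S_0}|t_i|\le k^ke^{O(k)}.\qedhere
$$
\end{proof}

We now set up the proof of Theorem \ref{thm:general}. We may suppose that $\ell$ is prime and that $\varepsilon\le1/100$. Let $\sigma>0$ be sufficiently small in terms of $\varepsilon$ and of the absolute constants that arise. Put $c=\sigma^4$, and let $k$ be large in terms of $\sigma$. \textbf{From now on we fix a solution of \eqref{main} with}
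\begin{equation}\label{standing}
m\le ck,\qquad P(b)\le ck\log k,\qquad M\ge k^2.
\end{equation}
Conditions (i) and (ii) will not be used until Section \ref{sec:proof}.

Let $K=\max\{k,P(b)\}$. Since $\gcd(t_i,t_j)$ divides $i-j$, we can write
$$
t_i=A_ix_i^\ell\qquad(i\in S),
$$
where $P(A_i)\le K$, and $x_i\ge1$ has no prime factor up to $K$. We have $\#S_0\ge(1-3c)k$.

\begin{prop}\label{prop:AP}
We have $M>k^\ell$. Moreover, there is a set $\cA$ of $\gg_\sigma k$ pairs of integers $(i,s)$, with $s\ge1$, having the following properties.
\begin{enumerate}
\item[(i)] For each pair, the indices $i+js$ with $-1\le j\le4$ lie in $S$. There is a divisor $G$ of $s$ such that $A_{i+js}=GB_{i+js}$, with integers $|B_{i+js}|\le k^\sigma$.
\item[(ii)] The numbers $|sd/t_i|$ are distinct and at most $1/8$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\theta=\sigma^3$. For $i\in S_0$, write $A_i=B_iG_i$, where $G_i>0$ is the part composed of primes exceeding $k^\theta$. By \eqref{delete},
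$$
\sum_{i\in S_0}\log G_i\le(1-\theta)k\log k+O(k).
$$
So at most $(1-\theta/2)k$ indices have $G_i>k^{1-\theta/2}$. Summing over powers less than $k$ of primes $p,q\le k^\theta$, we also have
$$
\sum_{i\in S_0}\log^2|B_i|\le\sum_{p^e,\,q^f}\log p\log q\Big(\frac k{\operatorname{lcm}(p^e,q^f)}+1\Big)\ll\theta^2k\log^2k.
$$
So $O(\sigma^4k)$ indices have $|B_i|>k^\sigma$. There remains a set $S_1\subseteq S_0$ of at least $\theta k/4$ indices with $G_i\le k^{1-\theta/2}$ and $|B_i|\le k^\sigma$. By \eqref{spread}, one of them has $|t_i|\gg_\sigma M\ge k^2$. For this index $x_i>1$, and hence $M>k^\ell$.

Let $L$ be a large integer depending only on $\sigma$. For each value $G$ taken by $G_i$ on $S_1$, the indices with $G\mid t_i$ form one class modulo $G$. Cut this class into at most $k/(GL)+1$ blocks of at most $L$ consecutive members. Since
$$
\sum\frac1G\le\prod_{k^\theta<q\le k}\Big(1-\frac1q\Big)^{-1}\le\frac2\theta,
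$$
there are at most $3k/(\theta L)$ blocks in all. Assign each $i\in S_1$ to its block for $G=G_i$. At least $\theta k/(8L)$ blocks receive $\theta^2L/24$ or more indices. By Szemer\'edi's theorem (see \cite{Go} for an effective version), the indices in each such block include a six-term arithmetic progression. This gives $\gg_\sigma k$ pairs satisfying (i), with distinct $i$ and with $s\le Lk^{1-\theta/2}$. Only $o(k)$ of them have $|t_i|<8sd$, and we discard these.

Suppose that two different pairs satisfy $s/t_i=s'/t_{i'}$. Then $s\ne s'$ and $d\mid s-s'$. For every $j$ we have
$$
(s-s')t_j=d\big(s(j-i')-s'(j-i)\big).
$$
This gives $M<k^2$, contrary to \eqref{standing}. We therefore obtain (ii) after discarding at most half of the pairs.
\end{proof}

\section{A Lower Bound for the Exponent}\label{sec:exp}

The aim of this section is the following result.

\begin{prop}\label{prop:ell}
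We have $\ell\ge k^{1-8\sigma}$.
\end{prop}

Let $\cJ=\{-1,1\}$ if $\ell\ge5$, and $\cJ=\{-1,1,2,3,4\}$ if $\ell\le3$. For $a\in\Q^*$, let $C_a$ be the smooth projective model of
$$
aX^\ell=\prod_{j\in\cJ}(1+jY).
$$
Its genus is $(\ell-1)(\#\cJ-1)/2\ge2$. We write $J_a$ for its Jacobian.

\begin{lem}\label{lem:rank}
We have $\rank J_a(\Q)\ll\ell\,(1+\hh(a)/\log\ell)$.
\end{lem}

\begin{proof}
We use the standard $(1-\zeta)$-descent \cite{Sc}. Let $\zeta$ be a primitive $\ell$-th root of unity, and let $\K=\Q(\zeta)$. The Galois group acts semilinearly on the $\K$-vector space $J_a(\K)\otimes\Q$. Hence $\rank J_a(\Q)$ equals the dimension of that space, which is at most $\dim_{\F_\ell}J_a(\K)/(1-\zeta)J_a(\K)$.

The kernel of $1-\zeta$ is the trivial module $(\Z/\ell\Z)^{\#\cJ-1}$. The curve has good reduction outside the set $\Sigma$ of primes of $\K$ dividing $30\ell$ or the numerator or denominator of $a$. Kummer theory therefore gives
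$$
\rank J_a(\Q)\ll\ell+\#\Sigma+\dim_{\F_\ell}\operatorname{Cl}(\K)[\ell].
$$
By Minkowski's bound the class number is $\ell^{O(\ell)}$, so the last term is $O(\ell)$. A prime $p\ne\ell$ has order at least $\log\ell/\log p$ modulo $\ell$, and so lies below at most $\ell\log p/\log\ell$ primes of $\K$. This bounds $\#\Sigma$ as required.
\end{proof}

Yu, Yuan and Zhou \cite[Theorem 1.3]{YYZ} have shown that a curve $C/\Q$ of genus $g\ge2$, with Jacobian $J$, satisfies
$$
\#C(\Q)\le10^{13}g^8\Big(1+\frac{3\log g}g\Big)^{\rank J(\Q)}.
$$
By Lemma \ref{lem:rank}, there is thus an absolute constant $C_2$ with
\begin{equation}\label{YYZ}
\#C_a(\Q)\le\big(\ell e^{\hh(a)}\big)^{C_2}.
\end{equation}
This will deal with $\ell$ up to a small power of $k$. To go further, we use Mumford's observation \cite{Mu} that points of comparable large height are nearly orthogonal in the Jacobian. We need it uniformly in $\ell$, and give a direct proof.

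\begin{lem}\label{lem:gap}
Let $\ell$ be sufficiently large, and suppose that $\hh(a)+\log\ell\le4H/\ell$. Let $P_\nu=(X_\nu,Y_\nu)$, for $1\le\nu\le R$, be rational points on $C_a:Y^2=1-aX^\ell$. Suppose that the $X_\nu$ are distinct, and that
$$
0<|Y_\nu|\le1/8,\qquad H\le\hh(Y_\nu)\le2H.
$$
Then $\rank J_a(\Q)\gg\min\{R,\ell^2\}$.
\end{lem}

\begin{proof}
Note that $\hh(X_\nu)\ll H/\ell$. Let $\iota$ be the involution $Y\mapsto-Y$. Suppose that $\mathbf e\in\Z^R$ is such that $\sum e_\nu\big((P_\nu)-(\iota P_\nu)\big)$ is the divisor of some $f\in\Q(C_a)$. Normalize $f$ to take the value $1$ at infinity, so that $f\circ\iota=1/f$. We shall prove that
\begin{equation}\label{flat}
|e_j|\ll\|\mathbf e\|_1/\ell\qquad(1\le j\le R).
\end{equation}
We do so by applying the product formula to the value $\xi\in\Q^*$ of $f/(X-X_j)^{e_j}$ at $P_j$.

\medskip\noindent\emph{The finite places.} Put $\tilde X=a^{1/\ell}X$ and $\varpi=\zeta-1$. Over a finite extension of $\Q_p$, the curve has a smooth proper model that is a double cover of the $X'$-line, as follows:
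$$
\begin{array}{llll}
p\nmid2\ell:&X'=\tilde X,&Y'=Y,&Y'^2=1-X'^\ell;\\[2pt]
p=\ell:&X'=(\tilde X-1)/\varpi,&Y'=Y/\sqrt{-\varpi^\ell},&Y'^2=\prod_{r=0}^{\ell-1}\big(X'-\frac{\zeta^r-1}\varpi\big);\\[2pt]
p=2:&X'=4^{-1/\ell}\tilde X,&Y'=(1-Y)/2,&Y'-Y'^2=X'^\ell.
\end{array}
$$
Let $\langle P,P'\rangle_p\ge0$ be the intersection multiplicity on this model, measured by $-\log|\cdot|_p$. Let $\delta_p$ be the $p$-adic chordal distance on the projective line. The special fibre is irreducible and $f\circ\iota=1/f$, so the divisor of $f$ has no vertical part. Hence
$$
-\log|f(P)|_p=\sum_\nu e_\nu\big(\langle P_\nu,P\rangle_p-\langle\iota P_\nu,P\rangle_p\big).
$$
By the projection formula,
$$
\langle P_\nu,P\rangle_p+\langle\iota P_\nu,P\rangle_p=-\log\delta_p\big(X'(P_\nu),X'(P)\big)=-\log\delta_p\big(X_\nu,X(P)\big)+O(\eta_p).
$$
Here $\eta_p\ge0$ accounts for the change of coordinate, and $\sum_p\eta_p\ll1+\hh(a)$. For $\nu\ne j$ we have
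$$
-\sum_p\log\delta_p(X_\nu,X_j)\le\hh(X_\nu)+\hh(X_j)+\log2.
$$
As $P$ tends to $P_j$, the ratio $|X(P)-X_j|_p/\delta_p(X_j,X(P))$ tends to $\max\{1,|X_j|_p\}^2$. Taking this limit and summing over $p$, we find that
\begin{equation}\label{fin}
\sum_p\log|\xi|_p=2e_j\sum_p\langle P_j,\iota P_j\rangle_p+O(\|\mathbf e\|_1H/\ell).
\end{equation}

We also claim that
\begin{equation}\label{self}
\langle P_j,\iota P_j\rangle_p\ge\max\{0,\log|\ell/Y_j|_p\}.
\end{equation}
We may suppose that $|Y_j|_p<|\ell|_p$. For odd $p$, the point $P_j$ is then integral on the displayed chart. The multiplicity is $-\log|2Y'|_p$, which suffices. For $p=2$ we have $|X'|_2>1$. The point is then integral on the chart with coordinates $1/X'$ and $Y'/X'^{(\ell+1)/2}$. The multiplicity is $-\log|Y_j/X'^{(\ell+1)/2}|_2$, which again suffices.

\medskip\noindent\emph{The real place.} The branch $X=a^{-1/\ell}(1-Y^2)^{1/\ell}$ that is real for real $Y$ embeds the disc $|Y|<1$ in $C_a(\mathbb C)$. This disc contains all the $P_\nu$ and $\iota P_\nu$. On it,
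$$
\log|f|=\sum_\nu e_\nu\log\Big|\frac{Y-Y_\nu}{Y+Y_\nu}\Big|+\rho(Y),
$$
where $\rho$ is harmonic and odd. Let $\rho^*(r)$ be the maximum of $|\rho|$ on $|Y|=r$. The maximum principle, applied to $\log|f|$ on the complement in $C_a(\mathbb C)$ of the disc of radius $1/4$, gives
$$
\rho^*(3/4)\le\rho^*(1/4)+O(\|\mathbf e\|_1).
$$
Since $\rho(0)=0$, Schwarz's lemma for harmonic functions gives $\rho^*(1/4)\le\frac12\rho^*(3/4)$. Therefore $\rho(Y_j)\ll\|\mathbf e\|_1$.

For $\nu\ne j$, both numbers $|Y_j\pm Y_\nu|$ are less than $1$. Their product is
$$
(1-Y_\nu^2)\,\big|(X_j/X_\nu)^\ell-1\big|\ge\tfrac12|X_j/X_\nu-1|\ge e^{-O(H/\ell)},
$$
so both have logarithm $O(H/\ell)$. Using $dY/dX=-\ell(1-Y^2)/(2XY)$, we obtain
\begin{equation}\label{inf}
\log|\xi|=2e_j\log|1/Y_j|+O(\|\mathbf e\|_1H/\ell).
\end{equation}

\medskip\noindent\emph{Conclusion.} The left sides of \eqref{fin} and \eqref{inf} add up to zero. By \eqref{self}, the total coefficient of $2e_j$ on the right is at least $\hh(Y_j)-\log\ell\ge H/2$. This proves \eqref{flat}.

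The inequality \eqref{flat} extends to the real span $V$ of all such vectors $\mathbf e$, and $\dim V^\perp\le\rank J_a(\Q)$. By the Hahn--Banach theorem, each standard basis vector lies within $O(1/\ell)$ of $V^\perp$ in the supremum norm. So there is an $R\times R$ matrix $\Gamma$, with rows in $V^\perp$, whose entries differ from those of the identity by $O(1/\ell)$. Thus
$$
\dim V^\perp\ge\rank\Gamma\ge\frac{(\operatorname{tr}\Gamma)^2}{\sum_{j,\nu}\Gamma_{j\nu}^2}\gg\frac{R^2}{R+R^2/\ell^2}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ell}]
We may suppose that $\ell\le k$. Each $(i,s)\in\cA$ gives a rational point on a curve $C_a$, where
$$
Y=\frac{sd}{t_i},\qquad X=\prod_{j\in\cJ}\frac{x_{i+js}}{x_i},\qquad a=\prod_{j\in\cJ}\frac{B_{i+js}}{B_i}.
$$
There are $O(k^{6\sigma})$ possible values of $a$, each with $\hh(a)\le5\sigma\log k$. One curve therefore receives $R\ge k^{1-7\sigma}$ points, with distinct values of $|Y|$. By \eqref{YYZ} we have $\ell\ge k^{1/(2C_2)}$. Lemma \ref{lem:rank} then gives $\rank J_a(\Q)\ll\ell$.

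Since $|t_i|\ge8d$, we have $|t_i|\ge M/k$. Also $\gcd(t_i,sd)\le k$. Hence
$$
\log M-2\log k\le\hh(Y)\le\log M.
$$
As $M>k^\ell$, Lemma \ref{lem:gap} applies with $H=\frac12\log M$. It yields $\min\{R,\ell^2\}\ll\ell$, and so $\ell\gg R$.
\end{proof}

\section{Frey--Hellegouarch Curves and a Second Progression}\label{sec:Frey}

We now know that $\ell$ is odd and exceeds $4k^{5/8}$. By Hasse's bound, \eqref{KO} is therefore an equality for $q\le k^{5/4}$. In this section we adapt \cite[Lemma 2.1 and \S\S3--4]{Xu} to allow for losses of powers of $k$.

\begin{lem}\label{lem:Omega}
Only $O_\sigma(k/\log k)$ indices $i\in S$ have $|A_i|\le k^{1-c}$. Moreover,
$$
\Omega:=\sum_{q\le k,\ q\mid d}\frac{\log q}q\le5c\log k.
$$
\end{lem}

\begin{proof}
The indices with $|A_i|=a$ lie in one class modulo $a$. By Darmon and Merel \cite{DM}, three distinct nonzero $\ell$-th powers are never in arithmetic progression, so these indices include no three-term progression. By Kelley and Meka \cite{KM}, a subset of $\{1,\dots,Z\}$ without such progressions has $O(Z/\log^2Z)$ elements. Summing over $a\le k^{1-c}$ proves the first assertion. Together with \eqref{delete}, it gives
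$$
(1-3c-o(1))(1-c)k\log k\le\sum_{i\in S_0}\log|A_i|\le k(\log k-\Omega+O(1)).\qedhere
$$
\end{proof}

Let $\ga=(i_1,i_2,i_3)$ be a triple of distinct elements of $S$. The integers
$$
\alpha=(i_3-i_2)t_{i_1},\qquad\beta=(i_1-i_3)t_{i_2},\qquad\gamma=(i_2-i_1)t_{i_3}
$$
have sum zero. Let $g_\ga$ be the odd part of their greatest common divisor, and put
$$
E_\ga=E(\alpha/g_\ga,\gamma/g_\ga).
$$
Every prime factor of $g_\ga$ divides a difference of two of the indices. Lemma \ref{lem:level} applies to $E_\ga$, with our value of $K$. If $\ga=(i-s,i,i+s)$, then $E_\ga$ is a twist of $E(U-1,U+1)$, where $U=t_i/(sd)$.

\begin{prop}\label{prop:shadow}
There are coprime integers $n_0$ and $d_0\ge1$, and a positive integer $Q\le k^{30\sigma}$, with the following properties. Put $u_i=n_0+id_0$ and
\begin{equation}\label{Delta}
\Delta=nd_0-n_0d=d_0t_i-du_i.
\end{equation}
\begin{enumerate}
\item[(i)] We have $|u_i|\le k^{1+9\sigma}$ for $0\le i<k$.
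\item[(ii)] $Q$ is divisible by $d_0$ and by every prime up to $q_0$.
\item[(iii)] Every prime $q\le k^{5/4}$ divides $Qd\Delta$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $(i,s)\in\cA$ and $\ga=(i-s,i,i+s)$. The odd bad primes of $E_\ga$ up to $K$ divide $B_{i-s}B_iB_{i+s}$. By Lemma \ref{lem:level}(i), there is a subset $\cB\subseteq\cA$ of at least $k^{1-7\sigma}$ pairs whose curves are equivalent under $\sim_\ell$.

Let $q_0<q\le k^{5/4}$ and $q\nmid d$. Those of the curves that have good reduction at $q$ share a trace $a$. Thus
$$
\Psi_q(i,s)=s\prod_{U\in\Lambda(q,a)}(n+id-Usd)
$$
vanishes modulo $q$ on $\cB$. By \eqref{Deuring}, this is a nonzero polynomial in $i$ and $s$ over $\F_q$, of degree at most $q^{0.52}$.

We first place $\cB$ on a curve of low degree, as in the inverse sieve of Helfgott--Venkatesh \cite{HV} and Walsh \cite{Wa}. Let $\Pi$ be the product of the primes in $(k^\sigma,k^{1.1\sigma}]$ that do not divide $d$. By Lemma \ref{lem:Omega}, $\log\Pi\ge k^\sigma$. Put $D=\lfloor k^{0.8\sigma}\rfloor$. Consider the integer polynomials of degree at most $D$ that are divisible by $\Psi_q$ modulo each $q\mid\Pi$. They form a lattice of rank $(D+1)(D+2)/2$ and index at most $\Pi^{(D+1)k^{0.6\sigma}}$. By Minkowski's theorem, it has a nonzero member with coefficients of size at most $\Pi^{1/3}$. The values of this polynomial on $\cB$ are multiples of $\Pi$ of size at most $(D+1)^2\Pi^{1/3}k^D<\Pi$. So they vanish.

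An irreducible plane curve of degree $e\ge2$ has $O(e^4k^{1/2}\log k)$ integer points in $[0,k]^2$, by \cite[Theorem 3]{CCDN}. Hence some line contains at least $k^{1-8\sigma}$ points of $\cB$. Write these points as
$$
(i,s)=(i_0+v_1w,\;s_0+v_2w),\qquad w\in W\subseteq\Z\cap[-k,k],
$$
where $(i_0,s_0)\in\cB$, $\gcd(v_1,v_2)=1$ and $v_2\ge0$. Necessarily $|v_1|,v_2\le2k^{8\sigma}$.

Put $\Delta'=v_2t_{i_0}-v_1s_0d$. Call a prime $q$ \emph{exceptional} if $q_0<q\le k^{5/4}$ and $q\nmid d\Delta'$. For such $q$, the linear functions $n+id$ and $s$ of $w$ are linearly independent modulo $q$. So $\Psi_q$ does not vanish identically on the line, and $W$ meets at most $q^{0.52}$ classes modulo $q$. If $Q'$ is a product of distinct exceptional primes, it follows that
$$
k^{1-8\sigma}\le\#W\le Q'^{\,0.52}(3k/Q'+1).
$$
This is false for $k^{20\sigma}<Q'\le k^{5/4}$. Thus each exceptional prime is at most $k^{20\sigma}$. Multiplying them together one at a time, we see that so is their product.

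If $v_2=0$, then $\Delta'=\pm s_0d$, and every prime factor of $\Pi/\gcd(\Pi,s_0)$ is exceptional. This is impossible, so $v_2>0$. Let $n_0/d_0$ be the fraction $(v_1s_0-v_2i_0)/v_2$ in lowest terms. Then $\Delta'=(v_2/d_0)\Delta$. We take $Q$ to be the product of $v_2$, the exceptional primes, and the primes up to $q_0$.
\end{proof}

Suppose that $u_i\ne0$ for each index $i$ of the triple $\ga$. We define $g_\ga'$ and the curve $F_\ga$ exactly as we defined $g_\ga$ and $E_\ga$, but with $u_i$ in place of $t_i$. Let $q\le k^{5/4}$ divide neither $Qd$ nor any difference of two indices of $\ga$. Then $q\mid\Delta$, and \eqref{Delta} shows that
\begin{equation}\label{compare}
E_\ga\ \text{ and }\ F_\ga^{(dd_0g_\ga g_\ga')}\ \text{ have isomorphic reductions modulo }q.
\end{equation}
Two things stand between this and a congruence modulo $\ell$. It says nothing at the primes dividing $d$, and the twist by $d$ may have enormous conductor. The next two sections remove both obstacles.

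\section{A Closer Look at the Curves $E_\ga$ and $F_\ga$}\label{sec:closer}

Fix the absolute constant $c_2=\frac1{20}\min\{c_1,\,1/(2C_1),\,1/4\}$.

\subsection{Residue classes with few omitted terms}
By a \emph{modulus} we mean an integer $g\le k$ that is a prime or a product of two distinct primes, with every prime factor exceeding $k^{1/4}$. Suppose that $\gcd(g,d)=1$. Then $g\mid\Delta$ by Proposition \ref{prop:shadow}, so $g\mid t_i$ if and only if $g\mid u_i$. We put
$$
I_g=\{0\le i<k:\ g\mid u_i,\ u_i\ne0\},\qquad m_g=\#(I_g\setminus S).
$$
Thus $I_g$ is a residue class modulo $g$, with at most one element removed. A nonzero $u_i$ has at most four prime factors exceeding $k^{1/4}$, so
\begin{equation}\label{mg}
\sum_{\gcd(g,d)=1}m_g\le10m.
\end{equation}
Call a modulus $g$ \emph{full} if $\gcd(g,d)=1$ and $m_g\le k/(100g)$. By \eqref{mg} and Lemma \ref{lem:Omega},
\begin{equation}\label{notfull}
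\sum_{g\text{ not full}}\frac1g\ll c.
\end{equation}
Let $\cG(Z)$ be the set of full moduli $g$ with $g^2\mid\Delta$ and $Z\le k/g\le Z^{1.01}$.

\begin{lem}\label{lem:moduli}
If $k^{c_2/4}\le Z\le k^{0.37}$, then $\sum_{g\in\cG(Z)}1/g\gg1$.
\end{lem}

\begin{proof}
We shall show that $p^2\mid\Delta$ for all primes $p\in[k^{0.3},k^{0.5}]$ outside a set of reciprocal sum $O(c)$. This suffices. Indeed, the primes between $(k/Z^{1.01})^{1/2}$ and $(k/Z)^{1/2}$ lie in this interval and have reciprocal sum $\gg1$, so we may take products of two of them and apply \eqref{notfull}.

For given $p$, consider the primes $p'\ne p$ with $k^{0.998}\le pp'\le k^{0.999}$. Their reciprocal sum exceeds $10^{-3}$. By \eqref{notfull}, after discarding a set of $p$ of reciprocal sum $O(c)$, we may suppose that $pp'$ is full for $\gg k^{0.998}/p$ of these $p'$.

For each of them put $s=pp'$. At most two indices $j\in I_s$ have $\gcd(t_j/s,s)>1$. We can therefore choose $\ga=(i-s,i,i+s)$ in $I_s\cap S$ avoiding them. Then $E_\ga$ has good reduction at $p$ and $p'$. By Proposition \ref{prop:shadow}, its bad primes up to $K$ divide $Qu_{i-s}u_iu_{i+s}/s^3$, which has size at most $k^{0.01}$. Also $|u_i/s|\le k^{0.003}$. By Lemma \ref{lem:level}(i), there are $\gg k^{0.975}/p$ primes $p'$ giving the same value of $u_i/s$ and the same module $E_\ga[\ell]$. For these,
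$$
U=\frac{t_i}{sd}=\frac{u_i/s}{d_0}+\frac{\Delta/p}{dd_0p'}
$$
lies modulo $p$ in a single set $\Lambda(p,a)$. If $p^2\nmid\Delta$, then $U$ determines $p'$ modulo $p$. The number of $p'$ is then at most $p^{0.51}(k/p^2+1)\le2k^{0.86}/p$, a contradiction.
\end{proof}

Let $g\in\cG(Z)$ and $i\in I_g$. Every prime factor of $\Delta$ divides $\Delta/g$, so
\begin{equation}\label{modq}
d_0\,\frac{t_i}g\equiv d\,\frac{u_i}g\pmod q\qquad(q\le k^{5/4},\ q\nmid Qd).
\end{equation}
In particular, every prime up to $k^{5/4}$ that divides $t_i/g$ also divides $Qu_i/g$.

\subsection{Triples of small level}

\begin{prop}\label{prop:base}
Let $g\in\cG(k^{c_2})$, and let $\ga$ be a triple in $I_g\cap S$. Then $F_\ga$ does not have complex multiplication, and $E_\ga\sim_\ell F_\ga^{(\omega)}$ for some $\omega\in\{\pm1,\pm2\}$.
\end{prop}

\begin{proof}
Let $D$ be the product of $\lceil C_1\rceil Q$, the three integers $|u_i|/g$, and the three integers $|i-i'|/g$, where $i$ and $i'$ run over the indices of $\ga$. Put $N=2^8D^2$, so that $N\le k^{15c_2}$. The conductor of $F_\ga$ divides $N$. By \eqref{modq}, the bad primes of $E_\ga$ up to $K$ divide $D$. We have $N^4\le k$ and $N^{C_1}<\ell$. Lemma \ref{lem:level} and Proposition \ref{prop:lift} therefore give a curve $F'$, of conductor dividing $N$, with $E_\ga\sim_\ell F'$.

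Suppose that $E_\ga$ has complex multiplication. Then it has no multiplicative prime, so $|\alpha|$, $|\beta|$ and $|\gamma|$ have the same odd part. Two of $\alpha,\beta,\gamma$ must then be equal. As $\gcd(t_i,t_j)<k$, two terms have size less than $k^2$. This gives $M<3k^3$, contrary to Proposition \ref{prop:AP}.

Lemos \cite{Lem} has shown that, for $\ell>37$, an elliptic curve over $\Q$ with a nontrivial rational cyclic isogeny and no complex multiplication has surjective mod $\ell$ representation. As in \cite{BS}, we apply this to $E_\ga$, and conclude that $F'$ does not have complex multiplication.

By \eqref{KO} and \eqref{compare}, we have $a_q(F')=a_q(E_\ga)=\pm a_q(F_\ga)$ for all $q\le k$ not dividing $dDg$. In view of Lemma \ref{lem:Omega}, Proposition \ref{prop:twist} shows that $F'$ is isogenous to $F_\ga^{(\omega)}$ for some squarefree $\omega$. Necessarily $\omega\mid N$, so $\ell\nmid\omega$. At odd primes other than $\ell$, inertia acts unipotently on both $E_\ga[\ell]$ and $F_\ga[\ell]$. Hence $\omega$ has no odd prime factor.
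\end{proof}

Put $\tau=\max_{0\le i<k}|u_i|/k$, so that $d_0/3\le\tau\le k^{9\sigma}$. The harmonic triples in the next proof are those of \cite[\S5]{Xu}.

\begin{lem}\label{lem:harmonic}
We have $m\gg k/\tau^2$. Moreover, $u_i\ne0$ for $0\le i<k$.
\end{lem}

\begin{proof}
By \eqref{mg} and Lemma \ref{lem:moduli}, some $g\in\cG(k^{c_2})$ has $m_g\ll m/g$. Choose an integer $A\equiv1\pmod{d_0}$ with $100\tau\le A\le104\tau$. There are $\gg k/(g\tau^2)$ indices $i\in[k/3,2k/3]$ for which
$$
u_i=gw(A^2-d_0^2)
$$
with $w$ a nonzero integer. For each of them consider
$$
\ga=\big(i-gw(A-d_0),\ i,\ i+gw(A+d_0)\big).
$$
Both shifts have size at most $k/97$. The values of $u$ at the outer indices are $gwA(A-d_0)$ and $gwA(A+d_0)$, so $\ga$ lies in $I_g$. The two parameters of $F_\ga$ are equal, so $F_\ga$ is a twist of $Y^2=X^3-X$. By Proposition \ref{prop:base}, $\ga$ is not contained in $S$. An index belongs to at most three of these triples. Hence $m_g\gg k/(g\tau^2)$, which proves the first assertion.

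If some $u_i$ vanished, we would have $d_0=1$ and $\tau\le1$. Then $m\gg k$, which is false when $c$ is small.
\end{proof}

\section{On the Primes Dividing $d$}\label{sec:d}

We now show that $d$ has almost no prime factors up to $k^{5/4}$, and determine its quadratic character in that range. The proof is a bootstrap. Information at small primes gives congruences between curves, by Sturm's bound, and these congruences give information at larger primes.

\begin{prop}\label{prop:d}
There is an $\omega\in\{\pm1,\pm2\}$ such that
\begin{equation}\label{symbol}
\Big(\frac{\omega dd_0}q\Big)=1
\end{equation}
for every prime $q\le k^{5/4}$ not dividing $Q$.
\end{prop}

Let $g\in\cG(Z)$. We call $\ga=(i-s,i,i+s)$ \emph{admissible} for $g$ if it lies in $I_g\cap S$, the step $s$ is odd and positive, and $\gcd(t_i,s)=\gcd(u_i,s)=g$. In that case
$$
E_\ga=E(t_{i-s}/g,\,t_{i+s}/g),\qquad F_\ga=E(u_{i-s}/g,\,u_{i+s}/g).
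$$
We put $U_\ga=u_i/(sd_0)$.

\begin{lem}\label{lem:local}
Let $\omega\in\{\pm1,\pm2\}$, and let $q\le k^{5/4}$ be a prime not dividing $Q$ at which \eqref{symbol} fails. As $\ga$ runs over the admissible triples with $q\nmid s/g$ and $E_\ga\sim_\ell F_\ga^{(\omega)}$, the numbers $U_\ga$ occupy at most $q^{0.51}$ classes modulo $q$.
\end{lem}

\begin{proof}
We show that they lie in one set $\Lambda(q,a)$. If $F_\ga$ has bad reduction at $q$, then $U_\ga\equiv0$ or $\pm1$. So suppose that it has good reduction.

If $q\mid d$, then $E_\ga$ reduces to a quadratic twist of $E(1,1)$. By \eqref{KO}, $a_q(F_\ga)=\pm a_q(E(1,1))$.

If $q\nmid d$, then $E_\ga$ has good reduction by \eqref{modq}, and
$$
\Big(\frac{dd_0}q\Big)a_q(F_\ga)=a_q(E_\ga)=\Big(\frac\omega q\Big)a_q(F_\ga).
$$
Since \eqref{symbol} fails, $a_q(F_\ga)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:d}]
First take $g\in\cG(k^{c_2})$ and put $L=k/g$. Since $g$ is full, there are at least $L/2$ admissible triples with $s=g$. By Proposition \ref{prop:base}, at least $L/8$ of them satisfy $E_\ga\sim_\ell F_\ga^{(\omega)}$ with the same $\omega$. We fix this $\omega$. The corresponding $U_\ga$ are distinct terms of a progression with difference $1$ and length at most $L+1$. If \eqref{symbol} failed at a prime $q\le k^{c_2}$ not dividing $Q$, then Lemma \ref{lem:local} would give
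$$
L/8\le q^{0.51}(L/q+2)\le3Lq^{-0.49}.
$$
This is false, as $q>q_0$.

Now suppose that $q\le k^{5/4}$ is the least prime not dividing $Q$ at which \eqref{symbol} fails. Then $q>k^{c_2}$. Take $g\in\cG(q^{0.29})$ and again put $L=k/g$, so that $q^{0.29}\le L\le q^{0.3}$.

We claim that $E_\ga\sim_\ell F_\ga^{(\omega)}$ for every triple admissible for $g$. Let $N$ be the product of the primes that divide $u_{i-s}u_iu_{i+s}/g^3$ but not $Q$. Let $f$ be the form attached to $E_\ga$ by Lemma \ref{lem:level}(ii), with $D=Q$. By \eqref{modq}, both $f$ and $\phi_{F_\ga^{(\omega)},Q}$ have level dividing
$$
2^8Q^2N\le2^8L^3k^{87\sigma}\le q^{0.95}.
$$
Let $p<q$ be a prime not dividing $Q$. By \eqref{modq} and the minimality of $q$, the curves $E_\ga$ and $F_\ga^{(\omega)}$ have isomorphic reductions at $p$, and so the same Euler factor. If $p$ is bad, then it divides some $u_j/g$ and is less than $k$. Hence the two forms have congruent $j$-th coefficients for all $j<q$. By Sturm's bound they are congruent. The claim follows, since $E_\ga[\ell]$ is irreducible.

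It remains to count admissible triples. Take $s=gp$, where $p\in(L/20,L/10]$ is a prime not dividing $g$. At least $4L/5-5$ triples $(i-s,i,i+s)$ lie in $I_g$. At most $3L/100$ of them are not contained in $S$, and $O(1)$ of them have $p\mid t_iu_i$. The rest are admissible. In all we obtain $\gg L^2/\log L$ admissible triples.

Their fractions $d_0U_\ga=(u_i/g)/p$ are in lowest terms, and so are distinct. They remain distinct modulo $q$, because $2L^2k^{9\sigma}<q$. Since $L^2\ge q^{0.58}$, this contradicts Lemma \ref{lem:local}.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:general}}\label{sec:proof}

We first show that \eqref{standing} is incompatible with each of the conditions in Theorem \ref{thm:general}. Proposition \ref{prop:ell} gives $\ell>k^{1-\varepsilon}$. Lemma \ref{lem:harmonic} gives $m\gg k^{1-18\sigma}$, so $m>k^{1-\varepsilon}$. Two cases remain.

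\medskip\noindent\textbf{Case 1: $P(b)\le k^{1-\varepsilon}$.}
By \eqref{notfull}, there is a full prime modulus $p\in(k^{1-\varepsilon},k^{1-\varepsilon/2}]$. Note that $4p<\ell$. As $p\nmid b$, the sum $\sum_{i\in S}\ord_p(t_i)$ is a multiple of $\ell$. The number of its nonzero terms is positive and at most $k/p+1<\ell$. Hence $p^2\mid t_i$ for some $i\in S$. This index is unique, since $p^2>k$.

Because $p$ is full, there is an integer $w$ with $1\le|w|\le k/(5p)$ such that
$$
\ga=(i,\ i+wp,\ i+2wp)
$$
lies in $S$. By Lemma \ref{lem:harmonic}, the three values $u_j$ are nonzero. They have size less than $p^2$, so each is exactly divisible by $p$. It follows that $\ord_p(g_\ga)=\ord_p(g_\ga')=2$. It also follows that $F_\ga$ has good reduction at $p$, whereas $E_\ga$ has multiplicative reduction there. Put
$$
D=Q\,|w\,u_iu_{i+wp}u_{i+2wp}|/p^3\le k^{5\varepsilon}.
$$
Let $F$ be the twist of $F_\ga$ by $\omega g_\ga g_\ga'/p^4$, with $\omega$ as in Proposition \ref{prop:d}. All the bad primes of $F$ divide $D$. By \eqref{compare} and \eqref{symbol}, the curves $E_\ga$ and $F$ have isomorphic good reductions at every prime $q\le k^{5/4}$ not dividing $Dp$.

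Let $f\in S_2(2^8D^2p)$ be the form attached to $E_\ga$ by Lemma \ref{lem:level}(ii). Write $\eta=a_p(E_\ga)=\pm1$ and $a=a_p(F)$, and consider
$$
f(z)-\phi_{F,D}(z)-(\eta-a)\,\phi_{F,D}(pz)\ \in\ S_2(2^8D^2p).
$$
Since $p^2>k^{5/4}$, its first $k^{5/4}$ coefficients vanish modulo $\lambda$. The level is at most $k^{1.1}$, so by Sturm's bound all its coefficients do. The coefficient of index $p^2$ is congruent to
$$
1-(a^2-p)-(\eta-a)a=p+1-\eta a.
$$
This integer lies strictly between $0$ and $4p<\ell$, and we have a contradiction.

\medskip\noindent\textbf{Case 2: condition (ii) holds.}
Here $K=k$. Suppose that $i\in S_0$ and $P(u_i)>k$. Every prime factor of $A_i$ is at most $k$ and divides $Qu_i$. So the radical of $A_i$ satisfies $\Rad(A_i)\le Q|u_i|/k\le k^{39\sigma}$. Hence either $|A_i|\le k^{1-c}$ or $|A_i|/\Rad(A_i)\ge k^{1/2}$.

By Lemma \ref{lem:Omega}, the first alternative holds for $O_\sigma(k/\log k)$ indices. The same is true of the second, since \eqref{delete} gives
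$$
\sum_{i\in S_0}\log\frac{|A_i|}{\Rad(A_i)}\ll k.
$$
Thus $P(u_i)\le k$ for at least $k-m-O_\sigma(k/\log k)$ indices. Applying Lemma \ref{lem:smooth} to the progression $u_i$, we get
$$
\tau\ll_\sigma k^{m/(k-m)}\ll(\log k)^{1/3}.
$$
Lemma \ref{lem:harmonic} now gives $m\gg_\sigma k/(\log k)^{2/3}$, contrary to (ii).

\medskip
We conclude that $M<k^2$ under the hypotheses of Theorem \ref{thm:general}. A prime exceeding $k$ divides at most one term, and its square divides none. Hence $P(y)\le k$, and $P(t_i)\le K$ for all $i\in S$. The two bounds for $M$ follow from Lemma \ref{lem:smooth}, since $\pi(K)\le2ck$ in general and $\pi(K)\ll k/\log k$ when $P(b)\le k$. This proves Theorem \ref{thm:general}. Theorem \ref{thm:main} is the case $b=\pm1$, with $\varepsilon=1/100$. \qed

\section{Concluding remarks}\label{sec:end}

One would like to dispense with conditions (i) and (ii) of Theorem \ref{thm:general}, and we have not been able to do so. The Frey--Mazur conjecture would suffice. It predicts that $E\sim_\ell F$ forces an isogeny once $\ell$ exceeds an absolute constant. Proposition \ref{prop:base}, which uses neither condition, would then give $\hh(j(E_\ga))\ll\log k$, contradicting $M>k^\ell$.

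More ambitiously, we expect that for every $\delta>0$, a solution of \eqref{main} with $k$ large, $\#S\ge\delta k$ and $P(b)\le k$ satisfies $M\le k^{O_\delta(1)}$. Our method does not reach this, and the constant $c$ that it produces is very small. When $S$ has small density, the $A_i$ may be large powers of $k$, and the pigeonhole arguments of Sections \ref{sec:exp} and \ref{sec:Frey} then have more boxes than objects. Finally, although $k_0$ is effective, we have not computed it, and our results say nothing about \eqref{full} for moderate $k$.

\end{document}
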